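\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ad}{ad}

\title{Equisingular log-symplectic degenerations of moduli of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

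\begin{document}
\maketitle

\section*{Abstract}
Das extended Hitchin's symplectic form to a semistable degeneration of the moduli of Higgs bundles of coprime rank and degree, when the curve acquires one non-separating node. We treat every connected reductive group, every degree and the whole moduli stack of stable curves. The moduli space extends to a Deligne--Mumford stack with a proper Hitchin map and a relative log-symplectic form, and this stack is locally the product of a log smooth family with a fixed singularity. For $GL_n$, we show that the stack structure can be avoided in all one-parameter families if and only if the rank and the degree are coprime.

\section{\textbf{Introduction}}

Degenerating a curve is most useful when its moduli spaces degenerate mildly and their geometric structures survive in the limit. For Higgs bundles, such a degeneration was constructed by Balaji, Barik and Nagaraj \cite{BBN}, following Gieseker \cite{Gi} and Nagaraj--Seshadri \cite{NS}. It is semistable and its Hitchin map is proper. Das \cite{Das} proved that it is \emph{good}: Hitchin's symplectic form extends to a relative log-symplectic form. This theorem has three hypotheses.
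\begin{enumerate}
\item The curves form a regular one-parameter family whose limit is irreducible with one node.
\item The structure group is $GL_n$.
\item The rank and the degree are coprime, so that the moduli space is smooth.
\end{enumerate}

Two later papers relax (1) and (3). Ben-Bassat, Das and Pantev \cite{BDP} construct a relative $0$-shifted log-symplectic form on a derived Artin stack of Higgs bundles over $\overline{\cM}_g$. That stack is not separated. Donagi and Fernandez Herrero \cite{DH} construct flat moduli spaces over $\overline{\cM}_{g,n}$ with proper Hitchin map. They announce a logarithmic extension of the symplectic structure on the stable locus, and they raise the case of other reductive groups.

We ask for a model which is proper over the Hitchin base and is as mild as the one in \cite{Das} at every point, with none of the three hypotheses. The general fibre is now singular, so the most one can ask is that its singularities do not get worse in the limit.

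\begin{defe}\label{def}
Let $S$ be a smooth Deligne--Mumford stack with a normal crossing divisor $\partial S$. A morphism $f:P\to S$ of Deligne--Mumford stacks is \emph{log-locally trivial} if, \'etale locally on $P$ and $S$, it has the form
\[
Z\times\A^m\xrightarrow{\ \mathrm{pr}\ }\A^m\xrightarrow{\ \mu\ }\A^s .
\]
Here $Z$ is a normal variety, $\mu$ is a dominant monomial map, and $\partial S$ and $f^{-1}(\partial S)$ correspond to the unions of the coordinate hyperplanes. On the smooth locus of $P$, the sheaf $\Omega^1_{P/S}(\log)$ is then locally free. A \emph{relative log-symplectic form} on $P$ is a closed non-degenerate section of $\Omega^2_{P/S}(\log)$ over this locus.
\end{defe}

Let $\cX\to S$ be a family of stable curves of genus $g\geq2$ which is smooth over $S^*=S\setminus\partial S$. The main example is $S=\overline{\cM}_g$. Fix a connected reductive group $G$ and $d\in\pi_1(G)$. Let $\cM\to S^*$ be the relative moduli space of semistable $G$-Higgs bundles of degree $d$, and let $2N$ be its relative dimension. The Hitchin bases form a vector bundle $\cA\to S$. Our main result is proved in \S5.

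\begin{thm}\label{main}
There is a Deligne--Mumford stack $\fM$ with a proper morphism $h:\fM\to\cA$ such that
\begin{enumerate}
\item over $S^*$, the morphism $h$ is the Hitchin map of $\cM$, and the relative coarse space of $h$ is projective over $\cA$;
\item $\fM\to S$ is log-locally trivial;
\item Hitchin's symplectic form extends to a relative log-symplectic form on $\fM$.
\end{enumerate}
\end{thm}

No cover or blow-up of $S$ is needed. By (2), every singularity of $\fM$ already occurs, up to smooth factors, in the moduli space of a smooth curve.

Suppose next that $S$ is a smooth curve and $\partial S=\{0\}$, with local parameter $t$. We call a Deligne--Mumford stack $P$, proper over $\cA$ and equal to $\cM$ over $S^*$, a \emph{good degeneration} if it is \'etale locally $Z\times\A^{r+1}$ with $Z$ normal and $t=x_0\cdots x_r$, and Hitchin's form extends to a relative log-symplectic form on it. When $\cM$ is smooth and $P$ is a scheme, $P$ is good in the sense of \cite{Das}. The following theorem, from \S6, also extends the computation of Poisson ranks in \cite{Das}.

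\begin{thm}\label{onepar}
For every $G$, every $d$ and every stable limit curve, a good degeneration exists after a ramified base change. On its smooth locus, the stratum where exactly $r+1$ branches of the closed fibre meet has dimension $2N-r$ and Poisson rank $2N-2r$.
\end{thm}

One would like to remove the stack structure. In \S7 we show that, for $GL_n$, coprimality is exactly the condition which allows this for all degenerations of the curve.

\begin{thm}\label{sharp}
Let $G=GL_n$ with $n\geq2$, and let $X_0$ be the stable limit curve.
\begin{enumerate}
\item If $\gcd(n,d)=1$, there is a good degeneration which is a regular algebraic space. No ramified base change is needed, and the statement also holds over $\C[[t]]$.
\item If $\gcd(n,d)>1$ and $X_0$ has a non-separating node, then no good degeneration is an algebraic space, even after base change.
\end{enumerate}
\end{thm}

Under the hypotheses of \cite{Das}, the space in (1) is the degeneration of \cite{BBN}, so (1) contains Das's theorem.

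The stack $\fM$ comes from the minimal model program over the Hitchin base. This use of the program follows Fujino \cite{Fu} and Koll\'ar--Laza--Sacc\`a--Voisin \cite{KLSV}, who obtain dlt models of compact varieties with trivial canonical class. We show that, for the Hitchin system, exactness of the symplectic form forces a suitable dlt model to be log-locally trivial. The mechanism is Moser's \cite{Mo}. Related results are Namikawa's local triviality of Poisson deformations \cite{Nam} and the normal forms on log symplectic manifolds in \cite{MPS}. Good degenerations of compact symplectic manifolds were introduced by Nagai \cite{Nag}, and examples which are Deligne--Mumford stacks appear in \cite{ST}.

Our stack depends on choices, and we give no modular description of its boundary. When $\dim S>1$, we do not claim that the monomial maps $\mu$ are flat.

\subsection{Notation and convention}
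\begin{itemize}
\item We work over $\C$. The base $S$ is irreducible, separated and of finite type, except for the case of $\C[[t]]$ in Theorem \ref{sharp}(1). A pointed curve may be replaced by an \'etale neighbourhood of $0$.
\item We write $f$ for the structure map of any space over $S$, and a star for restriction to $S^*$.
\item For questions local on $S$, we take $S$ affine, with \'etale coordinates $t_1,\dots,t_s$ such that $\partial S=\{t_1\cdots t_s=0\}$. Some $t_j$ may be units. We put $\nu_j=d\log t_j$ and $\nu=\nu_1\wedge\dots\wedge\nu_s$.
\item An open subset is \emph{big} if its complement has codimension at least two. We abbreviate ``simple normal crossing'' to snc.
\item On a normal variety $U$ with a reduced divisor $B$, a rational form or vector field is \emph{logarithmic} if it is so at every point of codimension one. Such a vector field is a derivation of $\cO_U$, and its pairing with a logarithmic $1$-form is a regular function.
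\end{itemize}

\section{\textbf{Preliminaries}}

\subsection{On logarithmic forms and valuations}
Let $v$ be a divisorial valuation of a function field $K$, with valuation ring $(R_v,\mathfrak m_v)$. Let $\Omega^1_v\subset\Omega^1_{K/\C}$ be the lattice generated by the forms $d\log a$, for $a\in K^\times$, and put $\Omega^p_v=\wedge^p\Omega^1_v$. These lattices are preserved by the exterior derivative. For a $p$-form $\alpha$, let $v(\alpha)$ be the largest $j$ with $\alpha\in\mathfrak m_v^j\Omega^p_v$. If $\alpha$ generates $K_U+B$ and $v$ has a centre on $U$, then $v(\alpha)$ is the log discrepancy $A_{U,B}(v)$.

When $K\supset\C(S)$, let $\Lambda_v$ be the image of $\Omega^1_v$ in $\Omega^1_{K/\C(S)}$. If $v'$ extends $v$ to a finite extension of $K$, then
\begin{equation}\label{finite}
\Omega^1_{v'}=\Omega^1_v\otimes R_{v'},\qquad \Lambda_{v'}=\Lambda_v\otimes R_{v'} .
\end{equation}

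\subsection{On moduli of $G$-Higgs bundles}
Fix a faithful representation of $G$. Its trace form on $\mathfrak g$ is non-degenerate. A $G$-Higgs bundle on a nodal curve $C$ is a $G$-bundle $E$ together with $\phi\in H^0(C,\ad E\otimes\omega_C)$. The Hitchin base is $\bigoplus_iH^0(C,\omega_C^{d_i})$, where the $d_i$ are the degrees of the basic invariants of $\mathfrak g$.

The first-order deformations of $(E,\phi)$ are classified by $\mathbb H^1(\mathcal C_\bullet)$, where
\[
\mathcal C_\bullet=\bigl[\ad E\xrightarrow{[\phi,\cdot]}\ad E\otimes\omega_C\bigr].
\]
Serre duality gives a perfect skew-symmetric pairing $\sigma$ on $\mathbb H^1(\mathcal C_\bullet)$. The \emph{symplectic potential} $\lambda$ is the map $\mathbb H^1(\mathcal C_\bullet)\to H^1(\ad E)$ followed by pairing with $\phi$. Through the Kodaira--Spencer map, $\sigma$ and $\lambda$ define relative forms on any smooth $S$-scheme carrying a family of Higgs bundles. Over $S^*$ we have $\sigma=d\lambda$, with a suitable sign convention \cite{BR}.

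We use the following standard facts. See \cite{Si,Fa,FZ}, \cite[Theorems B and C]{dCFFM} and \cite{BR}.
\begin{enumerate}
\item[(H1)] $\cM\to S^*$ is flat and commutes with base change. The Hitchin map $\cM\to\cA^*$ is projective and surjective, with connected fibres.
\item[(H2)] The fibres of $\cM\to S^*$ are normal and irreducible. On a smooth curve, the stack of $G$-Higgs bundles of degree $d$ is irreducible.
\item[(H3)] $\lambda$ and $\sigma$ descend to the smooth locus of $\cM\to S^*$, and $\sigma$ is non-degenerate there.
\end{enumerate}
Thus, locally on $S$, the canonical sheaf of $\cM$ is generated by
\[
\varpi:=\sigma^N\wedge\nu .
\]

\begin{lema}\label{can}
$\cM$ has canonical singularities.
\end{lema}
\begin{proof}
This is well known. Let $v$ be a divisorial valuation centred on a fibre of $\cM\to S^*$. After a finite extension, $\Spec R_v$ carries a family of semistable Higgs bundles inducing its map to the fibre. So $\sigma$ is regular there, and $v(\sigma^N)>0$. Hence the fibres have canonical, and therefore rational, Gorenstein singularities. By \cite{El}, so does $\cM$.
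\end{proof}

\subsection{On the minimal model program}
Let $U$ be normal and $B$ reduced, with $K_U+B$ Cartier. The pair is \emph{dlt} if all log discrepancies are non-negative and every valuation of log discrepancy zero is centred in the snc locus. We need four results.
\begin{enumerate}
\item[(M1)] If $(U,B)$ is dlt, then $U$ is Cohen--Macaulay. Every intersection of $k$ components of $B$, with its reduced structure, is normal of pure codimension $k$, and its generic points lie in the snc locus \cite[Chapters 2 and 4]{Ko}.
\item[(M2)] Let $(Y,\Delta)$ be a klt pair, projective over a quasi-projective variety. If $Y$ is $\Q$-factorial and $\Delta$ is relatively big, the relative program with ample scaling terminates. If $K_Y+\Delta$ is relatively big, the log canonical model exists \cite{BCHM}. As a consequence, for any Weil divisor $D$, the algebra $\bigoplus_{j\geq0}\cO_Y(jD)$ is finitely generated, and its $\Proj$ is a small modification on which $D$ is $\Q$-Cartier.
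\item[(M3)] Let $(Y,\Delta)$ be $\Q$-factorial and klt, and let $Y\to A$ be a projective surjection with connected fibres onto a normal quasi-projective variety. Suppose that $K_Y+\Delta\sim_\Q E\geq0$, that $E$ does not dominate $A$, and that every prime divisor of $A$ is the image of a prime divisor not contained in $E$. Then the program over $A$ with ample scaling terminates and contracts $E$ \cite[Theorem 1.8]{Bi}.
\item[(M4)] At a general point of a codimension two component $P$ of its singular locus, a variety with canonical singularities is analytically the product of $P$ and a Du Val singularity \cite[Corollary 1.14]{Re}.
\end{enumerate}

\section{\textbf{Poles of the symplectic potential}}

In this section $S$ is affine, with coordinates as above. We first show that $\lambda$ has at most logarithmic poles as long as the characteristic polynomial stays integral.

\begin{prop}\label{pole}
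Let $K$ be a function field containing $\C(\cM)$, and let $v$ be a divisorial valuation of $K$ with a centre on $\cA$. Then $\lambda\in\Lambda_v$.
\end{prop}
\begin{proof}
By \eqref{finite}, we may pass to finite extensions of $K$. Put $R=R_v$. We may assume that $\Spec K\to\cM$ comes from a $G$-Higgs bundle on $\cX_K$. Let $(E,\phi)$ be the associated Higgs vector bundle. The coefficients of its characteristic polynomial extend to $\cX_R$.

Choose a torsion-free coherent extension $F_0$ of $E$ to $\cX_R$, and put
\[
F=\sum_{0\leq i<\operatorname{rk}E}\phi^i\bigl(F_0\otimes\omega_{\cX/S}^{-i}\bigr).
\]
By the Cayley--Hamilton theorem, $\phi(F)\subset F\otimes\omega_{\cX/S}$. After a blow-up supported on the closed fibre, the pullback of $F$ modulo torsion is locally free. After extending $K$, this blow-up is dominated by a regular semistable model $C\to\Spec R$ of $\cX_K$. We obtain a morphism $\rho:C\to\cX$, a vector bundle $\mathcal E$ on $C$ extending $E$, and an extension
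\[
\phi:\mathcal E\to\mathcal E\otimes\rho^*\omega_{\cX/S}.
\]

The sheaf of absolute $1$-forms on $C$ with logarithmic poles along the closed fibre is an extension of $\omega_{C/R}$ by $\Omega^1_v\otimes\cO_C$. Its image $\Theta$ in the rational $1$-forms relative to $S$ is therefore an extension
\[
0\to\Lambda_v\otimes\cO_C\to\Theta\to\omega_{C/R}\to0 .
\]
The sheaf $\omega_{\cX/S}$ is generated by a form $dz$ at a smooth point of a fibre. At a node it is generated by $d\log z$, where $z$ is invertible over $S^*$. So pullback of forms gives a map $\rho^*\omega_{\cX/S}\to\Theta$, and we may regard $\phi$ as a section of $\mathcal End\,\mathcal E\otimes\Theta$.

Let $\operatorname{at}\in H^1(C,\mathcal End\,\mathcal E\otimes\Theta)$ be the Atiyah class. Consider the image of $\operatorname{tr}(\operatorname{at}\wedge\phi)$ under
\[
H^1(C,\wedge^2\Theta)\to H^1(C,\Lambda_v\otimes\omega_{C/R})=\Lambda_v .
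\]
On $\cX_K$ we have $\Theta=(\Omega^1_{K/\C(S)}\otimes\cO)\oplus\omega$, and the first component of the Atiyah class is the Kodaira--Spencer class of $E$. Hence this element of $\Lambda_v$ is $\pm\lambda$.
\end{proof}

\begin{coro}\label{ineq}
If, in addition, $K$ is finite over $\C(\cM)$, then $v(\varpi)\geq v(\nu)\geq0$.
\end{coro}
\begin{proof}
Choose a lift $\lambda_v\in\Omega^1_v$ of $\lambda$. Then $\varpi=(d\lambda_v)^N\wedge\nu$.
\end{proof}

We next show that equality holds somewhere over each boundary divisor.

\begin{prop}\label{essential}
Let $D$ be a component of $\partial S$. There is a divisorial valuation $v$ of $\C(\cM)$ with $v(\varpi)=0$ whose centre on $\cA$ is $\cA|_D$.
\end{prop}
\begin{proof}
Let $\mathcal H\to S$ be the stack of $G$-Higgs bundles on the fibres of $\cX$ whose Higgs field is everywhere a regular element of $\mathfrak g$. Put $\mathfrak c=\mathfrak g/\!/G$. The map $[\mathfrak g^{\rm reg}/G]\to\mathfrak c$ is a gerbe banded by a smooth commutative group scheme \cite[\S2.2]{Ngo}. So the obstructions to infinitesimal lifting for $\mathcal H\to\cA$ lie in $H^2$ of a coherent sheaf on a curve. As in \cite[\S4.3]{Ngo}, it follows that $\mathcal H\to\cA$ is smooth. Fix a general point $0\in D$, with fibre $X_0$.

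\smallskip\noindent\underline{Claim:} some point of $\mathcal H$ over $0$ is a limit of Higgs bundles of degree $d$ on smooth curves.

\smallskip
The sheaves $\omega_{X_0}^i$ are globally generated for $i\geq2$. So we can choose $a\in\cA_0$ which is regular semisimple outside a finite subset of $X_0$. Choose a dense open $X'\subset X_0$ which contains this subset and the nodes, and on which $\omega_{X_0}$ is trivial. Kostant's section gives a regular Higgs field with invariants $a$ on the trivial bundle over $X'$.

Let $z$ be a coordinate at a point of $X_0\setminus X'$, and let $T\subset G$ be a maximal torus. There $a$ lifts to an element of $\mathfrak t[[z]]\,dz$ which is regular at $z=0$. This element is conjugate to our Higgs field over $\C((z))$, because $H^1(\C((z)),T)=0$. Gluing gives a point of $\mathcal H$ over $0$.

Deform this point over an \'etale neighbourhood of $0$. Choose a section of the family of curves through a smooth point where $\phi$ is regular semisimple. On its formal neighbourhood, $\phi$ reduces the bundle to $T$. Regluing by a cocharacter of $T$ keeps the Higgs field regular, and it changes the degree on the smooth fibres by the class of the cocharacter. Since $X_*(T)\to\pi_1(G)$ is surjective, the claim follows.

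\smallskip
Choose a smooth connected chart $(Q,q)\to\mathcal H$ at the point given by the claim. After slicing, we may assume that $T_{Q/S,q}\to\mathbb H^1(\mathcal C_\bullet)$ is bijective. Then $\sigma$ is non-degenerate near $q$, so $\varpi$ generates $K_Q+f^{-1}(\partial S)$ there. By (H2) we have a dominant rational map $Q\dashrightarrow\cM$. It is generically finite, since the pullback of $\sigma$ is non-degenerate. The component of $f^{-1}(D)$ through $q$ dominates $\cA|_D$, since $Q\to\cA$ is smooth. Restrict its valuation to $\C(\cM)$ and apply \eqref{finite}.
\end{proof}

\section{\textbf{Construction of the degeneration}}

We construct a dlt model which leaves $\cM$ unchanged. Some care is needed, because we do not assume that $\cM$ is terminal or $\Q$-factorial.

\subsection{A big open subset}
Embed $\cM$ in the projectivisation of a coherent sheaf on $\cA^*$, extend the sheaf to $\cA$, and let $\overline\cM\to\cA$ be the normalised closure of $\cM$. By functorial resolution, there is a blow-up $\cY=\operatorname{Bl}_I\overline\cM$ which is smooth, is an isomorphism over $\cM^{\rm reg}$, and on which $B+H$ is an snc divisor. Here $B$ is the reduced preimage of $\partial S$, and $H$ is the closure of the preimage of $\operatorname{Sing}\cM$. Put
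\[
E=\operatorname{div}(\varpi)+B .
\]
This divisor does not depend on the coordinates on $S$, and it is supported on $B+H$. It is effective by Lemma \ref{can} and Corollary \ref{ineq}. For a divisorial valuation centred on $\cY$ we have $v(\varpi)=A_{\cY,B}(v)+v(E)$. No stratum of $B$ lies in $H$. Therefore
\begin{equation}\label{centre}
v(\varpi)=0\ \Longrightarrow\ \text{the centre of $v$ is a stratum of $B$ which meets }\cY^\circ:=\cY\setminus(H\cup E).
\end{equation}

Let $J$ be the pullback of the ideal of $\partial S$. Choose $l$ so large that $J^l\cO_\cY\subset I\cO_\cY$ away from $H$. Consider $\cY'=\operatorname{Bl}_{I+J^l}\overline\cM$, which equals $\cM$ over $S^*$. It contains $\cY\setminus H$ as an open subset. Indeed, for $a\in I$, the chart $\cO[I/a,J^l/a]$ of $\cY'$ is isomorphic to the chart $\cO[I/a]$ of $\cY$ wherever the elements of $J^l/a$ are regular on $\cY$. Put
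\[
V=\cM\cup\cY^\circ\subset\cY' .
\]
This is a normal open subset. Let $h:V\to\cA$ be the projection, and let $L$ be the restriction to $V$ of a line bundle on $\cY'$ which is ample over $\cA$.

\begin{prop}\label{compact}
The $\cO_\cA$-algebra $\mathcal R=\bigoplus_{j\geq0}h_*L^j$ is finitely generated. Moreover, $\cN=\Proj\mathcal R$ is normal, contains $V$ as a big open subset, and equals $\cM$ over $S^*$.
\end{prop}
\begin{proof}
The assertions are \'etale local on $S$, so we take $S$ affine with coordinates. For a small rational $\epsilon>0$, put $\Delta=B-\epsilon f^*\partial S$. Then $(\cY,\Delta)$ is klt and $K_\cY+\Delta\sim_\Q E$. A step of the program for this pair contracts only curves in the transform of $E$. In particular, it does not change $\cY\setminus E$.

First run the program over $\overline\cM$, using (M2), to obtain $\cY_1$. Over $\cM$, the transform $E_1$ of $E$ is effective, exceptional and nef. So it vanishes there by the negativity lemma, and $E_1$ lies over $\partial S$. By Proposition \ref{essential} and \eqref{centre}, each component of $\cA|_{\partial S}$ is the image of a component of $B$ which is not contained in $E$. Thus (M3) applies to $\cY_1\to\cA$. We obtain a $\Q$-factorial klt pair $(\cY_2,\Delta_2)$, projective over $\cA$, on which $E$ has been contracted. In particular, $K_{\cY_2}+\Delta_2\sim_\Q0$.

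The open subset $V_2=\cY_2^*\cup\cY^\circ$ of $\cY_2$ is big. Since $\cY_2^*=\cY_1^*$, there is a proper birational morphism $V_2\to V$. The pullback of $L$ extends to a divisor $L_2$ on $\cY_2$, big over $\cA$, whose section algebra is $\mathcal R$. Choose an effective $\Gamma\sim_\Q L_2$. For small rational $\delta>0$, the pair $(\cY_2,\Delta_2+\delta\Gamma)$ is klt, and its log canonical class is $\delta L_2$. By (M2), $\mathcal R$ is finitely generated and $\cN$ is the log canonical model of this pair. So $\cN$ is normal, and every prime divisor of $\cN$ is the transform of one on $\cY_2$.

Since $L$ is relatively ample, $V\to\cN$ is an open immersion. Every prime divisor of $\cY_2$ meets $V_2$, so every prime divisor of $\cN$ meets $V$. Finally, $\cM$ is proper over $\cA^*$ and dense in $\cN^*$, so the two are equal.
\end{proof}

\subsection{The stack $\fM$}
Let $U\to\cN$ be a generically finite morphism from a normal variety, such that the preimage of $V$ is big and \'etale over $V$. Write $B$ again for the reduced preimage of $\partial S$. Then $\varpi$ generates $K_U+B$, because it does so on $V$. By Corollary \ref{ineq}, \eqref{finite} and \eqref{centre}, the pair $(U,B)$ is dlt.

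In particular, $(\cN,B)$ is dlt and $(\cN,B-\epsilon f^*\partial S)$ is klt. Let $D_1,\dots,D_c$ be the components of $B$. Apply the last assertion of (M2) to each of them in turn. These small modifications commute with \'etale base change and are isomorphisms over $V$. Replacing $\cN$ by the result, we may assume that every $D_i$ is $\Q$-Cartier. Following \cite{AH}, we define
\[
\fM=\Bigl[\Spec_\cN\bigoplus_{a\in\Z^c}\cO_\cN\bigl(\textstyle\sum a_iD_i\bigr)\Big/\mathbb G_m^c\Bigr].
\]
Locally on $\cN$, this is the quotient by a finite abelian group of the simultaneous index-one cover of the $D_i$. That cover is normal and \'etale over $V$. So $\fM$ is a normal Deligne--Mumford stack, proper over $\cA$, with relative coarse space $\cN$. It contains $V$ as a big open substack, and the $D_i$ are Cartier on it.

\begin{prop}\label{chart}
Let $U\to\fM$ be a connected \'etale chart.
\begin{enumerate}
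\item $(U,B)$ is dlt, $\varpi$ generates $K_U+B$, and the components of $B$ are Cartier.
\item $(U,B)$ is snc at every point of $B$ of codimension at most two in $U$.
\item Let $x_1,\dots,x_k$ be local equations of the components through a point $u$. Near $u$, the map $\pi=(x_1,\dots,x_k):U\to\A^k$ is flat with normal fibres.
\end{enumerate}
\end{prop}
\begin{proof}
The first two assertions of (1) were shown above. Two components of the preimage of $D_i$ cannot meet: by \eqref{centre} their intersection would meet the preimage of $\cY^\circ$, where $D_i$ is smooth. So each component is Cartier. Part (2) follows from (M1), since $U$ is regular at every regular point of a Cartier divisor.

By (M1), the $x_i$ form a regular sequence, so $\pi$ is flat at $u$. The fibre through $u$ is Cohen--Macaulay and generically reduced. So it is reduced, and hence normal by (M1). Normality of the fibres is an open condition, which proves (3).
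\end{proof}

\section{\textbf{Relative log-symplectic structure on $\fM$}}

Throughout this section, $S$ is affine with coordinates and $U\to\fM$ is a connected affine \'etale chart. We trivialise $U$ by constructing vector fields. The first step lifts the logarithmic vector fields of the base.

\begin{lema}\label{codim}
The map $(\nu_1,\dots,\nu_s):T_U(-\log B)\to\cO_U^s$ is surjective outside a closed subset of codimension at least three.
\end{lema}
\begin{proof}
Let $\eta\in U$ be a point of codimension at most two.

Suppose first that $\eta\notin B$. If $f$ is smooth at $\eta$, there is nothing to prove. Otherwise, since $f$ is flat with normal fibres over $S^*$, the closure $P$ of $\eta$ has codimension two and dominates $S$. By generic smoothness, $P$ is a component of $\operatorname{Sing}U$. By (M4), vector fields on $U$ span the tangent space of $P$ at a general point. As $P\to S$ is generically smooth, the map is surjective at $\eta$.

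Now let $\eta\in B$. The pair is snc at $\eta$, so we must show that the logarithmic form $\nu$ does not vanish at $\eta$. If $\eta$ is the generic point of a stratum of $B$, it is the centre of a valuation with $v(\varpi)=0$. Then $v(\nu)=0$ by Corollary \ref{ineq}, as required.

In the remaining case, there are local parameters $x,y$ at $\eta$ with $B=\{x=0\}$. Suppose that $\nu=y\alpha+x\beta$ with $\alpha,\beta$ logarithmic. Since $d\nu=0$, the form $dy\wedge\alpha$ vanishes at $\eta$. So $\alpha\equiv dy\wedge\gamma$ modulo $(x,y)$, for a logarithmic form $\gamma$, and
\[
\nu\equiv y^2\,d\log y\wedge\gamma\quad\text{modulo }(x,y^2)\,\Omega^s_U(\log B).
\]
Let $v$ be the monomial valuation with $v(x)=2$ and $v(y)=1$. Then $v(\nu)\geq2$, whereas $v(\varpi)=A_{U,B}(v)=1$. This contradicts Corollary \ref{ineq}.
\end{proof}

\begin{prop}\label{lift}
The relative form $\lambda$ lifts to an absolute logarithmic $1$-form $\tilde\lambda$ on $U$. There are logarithmic vector fields $\xi_1,\dots,\xi_s$ on $U$ with $\nu_i(\xi_j)=\delta_{ij}$.
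\end{prop}
\begin{proof}
Let $U'$ be the open set on which the map of Lemma \ref{codim} is surjective. Locally on $U'$, choose logarithmic fields $\xi'_j$ with $\nu_i(\xi'_j)=\delta_{ij}$. There is a unique rational lift of $\lambda$ which vanishes on them. This lift is logarithmic. Indeed, at a point of codimension one, $\lambda$ has some logarithmic lift $\lambda'$, by (H3) or Proposition \ref{pole}, and our lift is $\lambda'-\sum_j\lambda'(\xi'_j)\nu_j$.

Two of these local lifts differ by a combination of the $\nu_j$ with regular coefficients. Since $U$ is affine and Cohen--Macaulay, and $U\setminus U'$ has codimension at least three,
\[
H^1(U',\cO)=H^2_{U\setminus U'}(U,\cO)=0 .
\]
So the local lifts can be corrected to glue. This gives $\tilde\lambda$.

Define rational vector fields $\xi_j$ by two conditions: $\nu_i(\xi_j)=\delta_{ij}$, and $\xi_j$ is orthogonal to $\bigcap_i\ker\nu_i$ with respect to $d\tilde\lambda$. The form $(d\tilde\lambda)^N\wedge\nu=\varpi$ generates $K_U+B$. So at each point of codimension one, $\bigcap_i\ker\nu_i$ is a subbundle of $T_U(-\log B)$ on which $d\tilde\lambda$ is non-degenerate. Hence the $\xi_j$ exist, are unique, and are logarithmic.
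\end{proof}

The second step produces vector fields transverse to the boundary.

\begin{prop}\label{transverse}
Let $u\in U$ and $x_1,\dots,x_k$ be as in Proposition \ref{chart}. Near $u$ there are derivations $\zeta_1,\dots,\zeta_k$ of $\cO_U$ with $\zeta_i(x_j)=\delta_{ij}$.
\end{prop}
\begin{proof}
Shrink $U$ so that $B=\{x_1\cdots x_k=0\}$ and $\pi$ is flat with normal fibres. Put $W=U\times\A^s$, with coordinates $y_j$ on $\A^s$, and
\[
\theta=\tilde\lambda+\sum_jy_j\nu_j .
\]
Up to a non-zero constant, $(d\theta)^{N+s}=\varpi\wedge dy_1\wedge\dots\wedge dy_s$. So $d\theta$ is an absolute log-symplectic form on the snc locus of $W$. Let $\Pi$ be the inverse pairing on logarithmic $1$-forms. By normality, its values are regular functions on $W$. Let $W^\circ$ be the smooth locus of $\pi:W\to\A^k$. It is big and lies in the snc locus.

The residue of $\theta$ along $\{x_i=0\}$ is regular in codimension one, by Proposition \ref{chart}(2). This divisor is normal and $W$ is affine, so the residue is the restriction of a function $p_i$ on $W$. Thus
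\[
\theta=\sum_ip_i\,d\log x_i+\alpha,\qquad d\theta=\sum_idp_i\wedge d\log x_i+d\alpha,
\]
where $\alpha$ is a regular $1$-form on $W^\circ$.

Along $W^\circ\cap\pi^{-1}(0)$, the logarithmic vector $x_i\partial/\partial x_i$ annihilates all regular forms. Its contraction with $d\theta$ is therefore $-dp_i$. It follows that
\[
\Pi(dp_i,dp_j)=0,\qquad \Pi(dp_i,d\log x_j)=\pm\delta_{ij}
\]
on $W^\circ\cap\pi^{-1}(0)$, and hence on its closure $\pi^{-1}(0)$. So the matrix of $\Pi$ on the $2k$ forms $d\log x_i,dp_i$ is invertible at $(u,0)$. Shrink $W$ around this point so that it is invertible everywhere.

Then $(x,p):W^\circ\to\A^{2k}$ is smooth. Its relative tangent bundle $\mathcal K$ is the annihilator of these $2k$ forms, so $d\theta$ is non-degenerate on $\mathcal K$. On $\mathcal K$ we have $d\theta=d\alpha$, and $d\alpha$ has no poles. The $d\alpha$-orthogonal of $\mathcal K$ is therefore a complement to $\mathcal K$ in the ordinary tangent bundle of $W^\circ$. Lift $\partial/\partial x_i$ to this complement. Since $W^\circ$ is big and $W$ is normal, the lift extends to a derivation $\hat\zeta_i$ of $\cO_W$. For $a\in\cO_U$, set $\zeta_i(a)=\hat\zeta_i(a)|_{y=0}$.
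\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) was proved in \S4.

For (2), fix a closed point $u\in U$ and write $t_j=e_j\prod_ix_i^{a_{ji}}$, with units $e_j$. Let $b$ be the rank of the matrix $(a_{ji})$, and renumber so that its first $b$ rows are independent. After an \'etale localisation, we can multiply the $x_i$ by units so that $e_1=\dots=e_b=1$. For $j>b$, the form $d\log e_j$ then differs from $\nu_j$ by a $\Q$-linear combination of $\nu_1,\dots,\nu_b$. Hence $d\log e_j(\xi_l)=\delta_{jl}$ for $j,l>b$. Also $\xi_l(x_i)$ vanishes at $u$. Consider
\[
w=(x_1,\dots,x_k,e_{b+1},\dots,e_s):U\to\A^m,\qquad m=k+s-b .
\]
The derivations $\zeta_1,\dots,\zeta_k,\xi_{b+1},\dots,\xi_s$, applied to the components of $w$, give a matrix which is block triangular and invertible at $u$. So the coordinate vector fields of $\A^m$ lift to derivations near $u$. Composing their flows identifies the analytic germ $(U,u)$ with a germ of $Z\times\A^m$ over $\A^m$, where $Z$ is the fibre of $w$ through $u$. By Artin approximation \cite[Corollary 2.6]{Ar}, the same holds \'etale locally. The $t_j$ are monomials in the components of $w$, and their exponent matrix has rank $s$. This proves (2).

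On the smooth locus of $\fM$, the relative form $\lambda$ is logarithmic by Proposition \ref{lift}. So $\sigma=d\lambda$ is logarithmic and closed. It is non-degenerate because $\sigma^N\wedge\nu$ generates $K_U+B$. This proves (3).
\end{proof}

\section{\textbf{One-parameter families and Poisson ranks}}

From now on $S$ is a smooth curve and $\partial S=\{0\}$.

\begin{proof}[Proof of Theorem \ref{onepar}]
By Theorem \ref{main}, $\fM$ is locally $Z\times\A^{r+1}$ with $t=\prod x_i^{m_i}$. Let $e$ be a common multiple of the multiplicities of the components of the closed fibre. Along a component of multiplicity $m_i$, take the root stack of order $e/m_i$. In the new coordinates, $t=(y_0\cdots y_r)^e$. Now make the base change $t=\tau^e$ and normalise. Locally we obtain copies of $Z\times\A^{r+1}$ on which $\tau=y_0\cdots y_r$, up to a root of unity. These operations preserve properness over the Hitchin base, and the relative log-cotangent bundle pulls back. So the result is a good degeneration.

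Let $Y$ be the stratum $x_0=\dots=x_r=0$ in the smooth locus of a good degeneration. It has dimension $2N-r$. By Proposition \ref{pole}, we can write locally
\[
\lambda=\sum_{i=1}^rp_i\,d\log x_i+\alpha
\]
with $\alpha$ regular. Along $Y$, the relative log-tangent bundle surjects onto $T_Y$. The kernel has the basis $x_i\partial/\partial x_i-x_0\partial/\partial x_0$, for $1\leq i\leq r$. The contraction of the $i$-th vector with $\sigma$ is $-dp_i|_Y$. Thus the $dp_i|_Y$ form a basis of the kernel of the Poisson map $\Omega^1_Y\to T_Y$. The Poisson rank is therefore $2N-2r$, and the symplectic leaves are locally the level sets of the residues $p_1,\dots,p_r$.
\end{proof}

\section{\textbf{Good degenerations without stack structure}}

In this section $G=GL_n$ with $n\geq2$, and we use the standard representation.

\subsection{Coprime rank and degree}
Here we combine the Gieseker construction with a subdivision which needs no base change. A \emph{Gieseker--Higgs bundle} over a stable curve $X$ is a Higgs bundle $(E,\phi)$ on a semistable curve $C$ with stabilisation $\rho:C\to X$, such that $\rho^*\rho_*E\to E$ is surjective, $\det E$ is $\rho$-ample and $\rho_*E$ is torsion-free. Push-forward is a proper schematic morphism from the stack of these objects to the stack of torsion-free Higgs sheaves of rank $n$ on every component. The latter is open and closed in the stack of all torsion-free Higgs sheaves \cite[\S2]{DH}.

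\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Put $\chi=d+n(1-g)$. It is prime to $n$, and so non-zero. Choose a relative polarisation with degrees $l_c$ on the components of $X_0$. A subsheaf of multirank $(n_c)$ can have the same slope as the whole sheaf only if
\[
\frac{\chi\sum l_cn_c}{n\sum l_c}\in\Z .
\]
If all the $n_c$ are equal and lie strictly between $0$ and $n$, this is impossible. For the non-constant multiranks, it confines $(l_c)$ to finitely many hyperplanes, which we avoid. Then every semistable Higgs sheaf is stable.

Regard these Higgs sheaves as pure sheaves on the projective completion of the total space of $\omega_{\cX/S}$. Their moduli space is then open in a projective moduli space \cite{Si}. It is proper over $\cA$, because a flat limit is supported on the limiting spectral curve. Take the stack of Gieseker--Higgs bundles with stable push-forward and rigidify by the scalars. We obtain an algebraic space $P$, proper over $\cA$, with $P^*=\cM$.

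For a point $(C,E,\phi)$ of $P$, all endomorphisms of $(E,\phi)$ are scalars. By duality, the trace $\mathbb H^2(\mathcal C_\bullet)\to H^1(\omega_C)$ is an isomorphism. It sends the obstruction to deforming $(E,\phi)$ along with $C$ to the obstruction to deforming $\operatorname{tr}\phi\in H^0(\omega_C)$, which is zero. So our stack is smooth over the stack of semistable models of $\cX/S$.

Suppose that the node $e$ of $X_0$ has local equation $xy=t^{m_e}$ in $\cX$, and is replaced in $C$ by a chain of $r_e$ rational curves. The smoothing parameter of $e$ is the product of those of the nodes above it. Hence, up to smooth factors, $P$ is locally
\begin{equation}\label{toric}
z_{e,0}z_{e,1}\cdots z_{e,r_e}=t^{m_e}\qquad(e\text{ a node of }X_0).
\end{equation}
In particular, $P$ is normal and log smooth over $S$. The open subset where all $r_e=0$ is big and smooth over $S$, and Serre duality makes $\sigma$ non-degenerate on it. Since $\Omega^1_{P/S}(\log)$ is locally free, $\sigma$ extends to a closed non-degenerate section of $\Omega^2_{P/S}(\log)$ on all of $P$.

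It remains to resolve \eqref{toric}. Order the two branches at each node of $X_0$, which orders each chain. The cone of \eqref{toric} is the cone over the lattice polytope
\[
\prod_e\{0\leq u_{e,1}\leq\dots\leq u_{e,r_e}\leq m_e\},
\]
where $u_{e,j}$ is the order of $z_{e,0}\cdots z_{e,j-1}$ and $t$ has order one. Cut this polytope by all the hyperplanes $u_{e,j}\in\Z$ and $u_{e,j}-u_{e',j'}\in\Z$. Each piece is an integral translate of a simplex $\{0\leq u_1\leq u_2\leq\dots\leq1\}$, for some ordering of the coordinates. So each piece is unimodular. A face of the polytope is obtained by equating adjacent terms, and the subdivision induced on it is given by the same rule.

The subdivisions therefore define a proper toroidal modification $P'\to P$ \cite{KKMS}. The space $P'$ is regular, and its closed fibre is a reduced normal crossing divisor. The modification is log \'etale, so $\sigma$ is relative log-symplectic on $P'$.
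\end{proof}

If $X_0$ is irreducible with one node and $m_e=1$, the polytopes are already unimodular simplices. Then $P'=P$ is the degeneration studied in \cite{BBN,Das}.

\subsection{Non-coprime rank and degree}
Let $m=\gcd(n,d)>1$. Let $\cM'\to S^*$ be the moduli space in rank $n/m$ and degree $d/m$. It is smooth, of some relative dimension $2N'>0$, with Hitchin base $\cA'$. Let $Y$ be its $m$-fold fibre power over $S^*$, and let $\sigma_j$ be the pullback of the symplectic form from the $j$-th factor. Multiplication of characteristic polynomials is a finite map $\cA'\times_S\dots\times_S\cA'\to\cA$. Direct sum is a finite map $Y\to\cM$, and the normalisation of its image is $Y/\mathfrak S_m$.

We use two known results. First, a variety with rational Gorenstein singularities and a symplectic form on its smooth locus has symplectic singularities \cite{Nam2}. The closures of its symplectic leaves are then the irreducible components of the variety and of its successive singular loci \cite{Ka}. Second, the leaves of the moduli space of Higgs bundles on a smooth curve are the strata by polystable type, with their natural symplectic forms \cite{Fan}. So, in each fibre, the image of $Y$ is the closure of a leaf, whose form pulls back to $\sum\sigma_j$.

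Suppose that $P$ is a good degeneration and an algebraic space. Let $P^\circ\subset P$ be the open subset obtained by removing the points where two branches of the closed fibre meet. It is locally $Z\times S$. Let $\Sigma\subset P^\circ$ be the closure of the image of $Y$, and let $Q$ be the normalisation of $\Sigma$ in $\C(Y)$. Then $Q^*=Y$.

\begin{lema}\label{smooth}
$Q\to S$ is smooth.
\end{lema}
\begin{proof}
By the results just recalled, $\Sigma$ is a component of a successive singular locus of $P^\circ$. So it is locally a product with $S$. The same results, applied to the closed fibre, show that the relative Poisson structure of $\Sigma$ is non-degenerate at the generic points of $\Sigma_0$.

Let $v$ be the valuation of a component of $Q_0$. By the preceding paragraph and \eqref{finite}, the form $\sigma_1^{N'}\wedge\dots\wedge\sigma_m^{N'}$ generates $\det\Lambda_v$. The valuation has a centre on each factor $\cA'$, so $\sigma_j\in\wedge^2\Lambda_v$ by Proposition \ref{pole}. By \eqref{finite}, the inertia group of $v$ in $\mathfrak S_m$ acts trivially on $\Lambda_v/\mathfrak m_v\Lambda_v$. If one of its elements sent $i$ to $j\neq i$, we would have $\sigma_i\equiv\sigma_j$, and so
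\[
\sigma_i^{N'}\wedge\sigma_j^{N'}\equiv\sigma_i^{2N'}=0\pmod{\mathfrak m_v}.
\]
This is a contradiction, so the inertia group is trivial.

The diagonals of $Y$ have codimension at least two. Hence $Q$ is \'etale in codimension one over the normalisation of $\Sigma$. By purity, it is \'etale over the smooth locus. Analytically, the normalisation of $\Sigma$ is locally a product with a disc, so the cover $Q$ is such a product too. Its general fibres are smooth, and therefore all its fibres are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
The hypotheses are preserved by base change, so it suffices to rule out the space $P$ above. Use a section of $\cX\to S$ to identify $\operatorname{Pic}^{d/m}(\cX^*/S^*)$ with the Jacobian, and let $\mathcal J\to S$ be its N\'eron model. Consider the morphism $Y\to\mathcal J$ given by the determinant of the first summand. By Lemma \ref{smooth} and the N\'eron mapping property, it extends to $Q\to\mathcal J$.

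Put $R=\C[[t]]$ and $R'=\C[[t^{1/m}]]$, with fraction fields $K$ and $K'$. The Jacobian has semistable reduction, with toric rank $b\geq1$ because $X_0$ has a non-separating node. The order of the group of components of the N\'eron model is multiplied by $m^b$ on passing from $R$ to $R'$; see \cite[Chapter 9]{BLR}. So there is a line bundle $L$ of degree $d/m$ on $\cX_{K'}$ whose class does not extend to a morphism $\Spec R'\to\mathcal J$.

Choose a stable bundle $F$ on $\cX_{K'}$ of rank $n/m$ and determinant $L$. Such a bundle exists over $K'$: a general stable bundle with determinant $L$ is an extension of a fixed line bundle by a fixed sum of line bundles, all defined over $K'$, and these extensions form an affine space. Give the $m$ Galois conjugates of $F$ the zero Higgs field. They define a point $y\in Y(K')$, whose image in $\cM$ is Galois invariant and so is a $K$-point.

Since $P$ is an algebraic space proper over $\cA$, this $K$-point extends to an $R$-point. As $t$ has valuation one in $R$, the equation $t=x_0\cdots x_r$ shows that the $R$-point lies in $P^\circ$, and hence in $\Sigma$. Since $Q\to\Sigma$ is finite, $y$ extends to an $R'$-point of $Q$. Its image in $\mathcal J$ extends the class of $L$, which is a contradiction.
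\end{proof}

\end{document}
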